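# The entire $\sigma_k$ curvature flow in Minkowski space: arbitrary strictly convex data and sharp conditions at infinity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the $\sigma_k^{\alpha/k}$ curvature flow in $\mathbb R^{n,1}$ has a smooth solution for all time from every entire spacelike strictly convex hypersurface, for all $k$ and all $\alpha>0$. After rescaling, this solution converges to the hyperboloid exactly when the initial Gauss map is onto. In that case it is the only solution if $\alpha<1$. If $\alpha\ge1$, the motion at null infinity can be prescribed, and it determines the limiting self-expander. We find the critical Hölder exponent for these asymptotic data.

## 1. Introduction

Fix $n\ge2$, $1\le k\le n$ and $\alpha>0$. Let $B\subset\mathbb R^n$ be the open unit ball, and put $\omega(\xi)=\sqrt{1-|\xi|^2}$. An entire spacelike graph in $\mathbb R^{n,1}$ moves with normal speed $\Phi=\sigma_k(\kappa)^{\alpha/k}$ when
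$$u_t=\omega(Du)\,\sigma_k(\kappa[u])^{\alpha/k}.\tag{1}$$

A *solution* is a function $u\in C(\mathbb R^n\times[0,\infty))$ that, for $t>0$, is smooth, has $|Du|<1$, has principal curvatures in the Gårding cone $\Gamma_k$, and satisfies (1). It is *strictly convex* if $D^2u>0$ for $t>0$. It has *trace* $\varphi$ if
$$u(x,t)-|x|-\varphi(x/|x|,t)\to0\quad\text{as }|x|\to\infty,$$
uniformly for bounded $t$. Traces of functions of $x$ alone are defined in the same way.

Put
$$A_0(t)=((1+\alpha)t)^{\frac1{1+\alpha}},\qquad A(t)=(1+(1+\alpha)t)^{\frac1{1+\alpha}},\qquad a(t)=a_*A_0(t),$$
where $a_*^{1+\alpha}=\binom nk^{\alpha/k}$. The *rescaled flow* is $\tilde u(x,t)=u(A(t)x,t)/A(t)$. A *self-expander* is a smooth entire spacelike graph with $\kappa\in\Gamma_k$ and $\Phi=-\langle X,\nu\rangle$. The hyperboloid $\sqrt{a_*^2+|x|^2}$ is one.

### Known results

The best result I know for general $k$ is due to Wang and Xiao [WX3]. Let $\alpha\ge1$. Let $u_0$ be spacelike and strictly convex, with a positive trace $\varphi_0\in C^2(S^{n-1})$, and assume
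$$0<c_0<\sigma_k(\kappa[u_0])^{\alpha/k}<-C\langle X,\nu\rangle.\tag{2}$$
Then a solution exists for all time, and its rescaling converges locally to the self-expander with trace $\varphi_0$. They constructed the self-expanders with positive $C^2$ trace in [WX2].

Convergence to the hyperboloid was proved for co-compact data in [ACFM]. It was proved in [WX1] for a class of speeds including $k=n$, $\alpha>0$. There the initial curvatures and their derivatives are bounded, and $\sqrt{|x|^2+C_0}<u_0<\sqrt{|x|^2+C_1}$ with $C_0>0$.

For mean curvature flow ($k=\alpha=1$), existence for all entire spacelike data is due to Ecker [E]; see also [LL]. The later papers [QWW] and [LWY] treat translating solutions and the inverse flow.

### New results

An *initial datum* is a 1-Lipschitz function $u_0$ on $\mathbb R^n$ such that, on each ball, $u_0-c|x|^2$ is convex for some $c>0$ depending on the ball. Every entire spacelike $C^2$ graph with positive principal curvatures qualifies.

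**Theorem A.** *Let $\alpha>0$ and let $u_0$ be any initial datum.*

1. *There is a strictly convex solution $u$ with $u(\cdot,0)=u_0$ and $\Phi\le a'(t)$.*
2. *Its rescaling converges locally uniformly as $t\to\infty$. The limit is the hyperboloid if and only if $u_0(x)/|x|\to1$ as $|x|\to\infty$. In that case the convergence is in $C^\infty_{loc}$.*
3. *If $u_0(x)/|x|\to1$, then $u$ is the smallest solution with initial value $u_0$. If also $\alpha<1$, it is the only one.*

For smooth $u_0$, the condition $u_0/|x|\to1$ says that the Gauss map is onto $\mathbb H^n$.

For $\alpha\ge1$ and $k\ge2$ define
$$\beta_*=\min\Big\{\frac1\alpha,\ \frac{(k-2)\alpha+k}{(3k-2)\alpha-k}\Big\}\in(0,1].$$
The second entry gives the minimum when $(k-2)\alpha<k$, and the first gives it otherwise. Define a space of functions on $S^{n-1}$ by
$$\mathcal X=\begin{cases}C^0,&k=1,\\ C^{1,\beta_*},&k\ge2,\ (k-2)\alpha<k,\\ \bigcup_{\beta_*<\beta\le 1}C^{1,\beta},&(k-2)\alpha\ge k.\end{cases}$$
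It always contains $C^{1,1}$.

**Theorem B.** *Let $\alpha\ge1$.*

1. *For each $0\le\psi\in\mathcal X$ there is a unique self-expander $U_\psi$ with trace $\psi$. It is strictly convex.*
2. *Let $\varphi\in C(S^{n-1}\times[0,\infty))$ satisfy $0\le\partial_t\varphi\le C_T$ on each $[0,T]$ in the sense of distributions, and $\varphi(\cdot,t)\in\mathcal X$ for $t>0$. Let $u_0$ be an initial datum with trace $\varphi(\cdot,0)$. Then there is a unique solution with initial value $u_0$ and trace $\varphi$. It is strictly convex.*
3. *For this solution and every $0\le\psi\in\mathcal X$,*
$$\sup_{\mathbb R^n}|\tilde u(\cdot,t)-U_\psi|\le\frac1{A(t)}\max\Big\{\|u_0-U_\psi\|_\infty,\ \sup_{s\le t}\|\varphi(\cdot,s)-A(s)\psi\|_\infty\Big\}.\tag{3}$$
*Hence, if $\varphi(\cdot,t)/A(t)\to\psi$ uniformly, then $\tilde u\to U_\psi$ uniformly on $\mathbb R^n$. If also $\partial_t\varphi\le CA'$, the convergence is in $C^\infty_{loc}$.*

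**Theorem C.** *Let $\alpha\ge1$, $k\ge2$ and $0<\beta<\beta_*$. There is a positive $\psi\in C^{1,\beta}(S^{n-1})$, smooth except at one point, that is not the trace of any self-expander.*

Taking $\varphi=A(t)\varphi_0$ in Theorem B gives the theorem of [WX3] without either inequality in (2), for all $0\le\varphi_0\in\mathcal X$. It also gives the rate $1/A(t)$ on all of $\mathbb R^n$.

More generally, if $u_0$ has trace $\varphi_0\in\mathcal X$, we may take $\varphi=\varphi_0+(A-1)\psi$. So *every* $U_\psi$ is the limit of a flow from this same $u_0$. By Theorem A, this fails for $\alpha<1$.

Theorem C shows that $\beta_*$ cannot be lowered. We leave undecided the endpoint $\beta=\beta_*$ when $(k-2)\alpha\ge k$.

### Methods

We solve the Legendre-transformed equation on the whole ball in the viscosity sense [CIL], using the set formulation of [HL]. Second derivatives are bounded using Lorentz boosts, in the way Bedford and Taylor [BT] use automorphisms of the ball. Time derivatives are bounded by scaling, following [BC].

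The curvature estimate puts the speed into the test function, as in [WX3]. It uses a concavity inequality of the kind found in [GRW, Lu, Z], which we prove directly. Strict convexity comes from a constant rank argument as in [BG, BIS]. The example in Theorem C is of Pogorelov type; compare [BF].

We use without proof the basic theory of viscosity solutions, and the interior Krylov–Safonov, Evans–Krylov–Caffarelli and Schauder estimates [CC, W].

## 2. The dual problem

For positive definite $R$ put
$$f(R)=\sigma_k(R^{-1})^{-1/k}=(\sigma_n/\sigma_{n-k})^{1/k}(R),\qquad\Psi=f^{-\alpha}.$$
The function $f$ is concave and 1-homogeneous, with positive definite derivative. So $\Psi$ is convex and decreasing. If $r_1\le\dots\le r_n$ are the eigenvalues of $R$, then
$$\tbinom nk^{-1}r_1\cdots r_k\le f(R)^k\le r_1\cdots r_k.\tag{4}$$

For a function $w$ on $B$, let $R[w]=\Sigma\,D^2w\,\Sigma$, where $\Sigma=\omega^{1/2}(I-\xi\otimes\xi)^{1/2}$. Note that $R[-\omega]=I$. The Legendre transform turns (1) into
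$$-w_t=\omega\,\Psi(R[w]).\tag{5}$$
If $B$ is viewed as the Klein model of $(\mathbb H^n,g)$ and $v=w/\omega$, then $R[w]$ is the matrix of $\nabla^2v-vg$ in an orthonormal frame; see [WX3, §2].

Put
$$Jw=(-w_t/\omega,\ R[w]),\qquad\mathcal K=\{(p,R):R>0,\ p\ge\Psi(R)\}.$$
The set $\mathcal K$ is closed and convex. It is also *monotone*, meaning stable under adding pairs $(p,R)\ge0$.

For a closed monotone set $\mathcal F$ and an upper semicontinuous $w$, write $Jw\in\mathcal F$ if $J\phi\in\mathcal F$ wherever a smooth $\phi$ touches $w$ from above. Call $w$ a *subsolution* if $Jw\in\mathcal K$. Call it a *supersolution* if
$$J(-w)\in\tilde{\mathcal K}:=\{-Q:Q\notin\operatorname{int}\mathcal K\}.$$
These are the usual viscosity notions for the continuous degenerate elliptic equation $-\sup\{s:Jw-s(1,I)\in\mathcal K\}=0$. Hence Perron's method and stability under locally uniform limits apply.

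A *weak solution* is a function in $C(\bar B\times[0,\infty))$ that is a subsolution and a supersolution in the interior. It satisfies $D^2w\ge0$ and $w_t\le0$ in the viscosity sense, so it is convex in $\xi$ and nonincreasing in $t$. An example is $-a(t)\omega$.

Weak solutions are preserved by adding affine functions of $\xi$, by isometries of $\mathbb H^n$ acting on $v$, and by the scaling
$$w^\lambda(\xi,t)=\lambda^{-1}w(\xi,\lambda^{1+\alpha}t).$$

**Lemma 1.** *The average of two subsolutions is a subsolution. If $w_1$ is a subsolution and $w_2$ a supersolution on $\Omega\times(0,T)$, where $\Omega\subset B$, and both are semicontinuous up to the parabolic boundary, then $w_1-w_2$ is at most its supremum on that boundary.*

*Proof.* We first show that $Jw_i\in\mathcal F_i$ for $i=1,2$ implies $J(w_1+w_2)\in\overline{\mathcal F_1+\mathcal F_2}$.

Let $w_1+w_2-\phi$ have a strict local maximum at $y_0=(\xi_0,t_0)$. Maximize
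$$w_1(y)-\phi(y)+w_2(y')-\tfrac j2|y-y'|^2$$
near $(y_0,y_0)$. The maximizers satisfy $y_j,y_j'\to y_0$ and $j|y_j-y_j'|^2\to0$.

The theorem on sums [CIL, Theorem 3.2] gives limiting superjets $(q,X)$ of $w_1-\phi$ at $y_j$ and $(-q,Y)$ of $w_2$ at $y_j'$. Here $q=j(y_j-y_j')$, and $Xe\cdot e+Ye'\cdot e'\le3j|e-e'|^2$ for all $e,e'$. Since $\Sigma$ and $1/\omega$ are locally Lipschitz, the values of $J$ on these two jets have sum at most $Cj|y_j-y_j'|^2(1,I)$. By monotonicity, $J\phi(y_j)+o(1)(1,I)\in\mathcal F_1+\mathcal F_2$. This proves the claim.

The first assertion now follows from the convexity of $\mathcal K$. If the second fails, then $w_1-w_2-\phi$ has an interior maximum for $\phi=\varepsilon\omega+\varepsilon/(T-t)$ with $\varepsilon$ small. Both components of $J\phi$ are strictly negative. But $\mathcal K+\tilde{\mathcal K}$ misses the open negative cone, because $Q\in\mathcal K$ and $Q'>Q$ imply $Q'\in\operatorname{int}\mathcal K$. ∎

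*Data* are pairs $(w_0,b)$, where $w_0\in C(\bar B)$ is convex, $b\in C(\partial B\times[0,\infty))$ is nonincreasing in $t$, and $b(\cdot,0)=w_0|_{\partial B}$. The data, and the corresponding weak solution, are *regular* if $b$ is smooth and $w_0=\hat w_0-\varepsilon\omega$, with $\varepsilon>0$ and $\hat w_0\in C^\infty(\bar B)$ convex.

All data are locally uniform limits of the following *standard approximations*, $j\ge2$. Let $\hat w_0^j$ be a mollification of $w_0((1-1/j)\,\cdot)$, and put $w^j_0=\hat w_0^j-\omega/j$. Let $b^j-\hat w^j_0$ be the mollification at scale $1/j$, in $\theta$ and in $\log t$, of
$$b(\theta,\max\{t,1/j\})-b(\theta,1/j).$$
These data are regular. If $b$ is independent of $t$, so is $b^j$.

**Proposition 2.** *All data admit a unique weak solution. A regular solution is smooth in $B\times(0,\infty)$, with $D^2w>0$.*

*Proof.* By Lemma 1 and approximation, it suffices to treat regular data on $[0,T]$.

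*Existence.* Using a radial cutoff, extend $b-b(\cdot,0)$ to a smooth function $\tilde b$ on $\bar B\times[0,T]$ that is nonincreasing in $t$ and vanishes at $t=0$. For large $C$, the function $\tilde b-Ct\omega^2$ is convex in $\xi$. Therefore
$$w_0+\tilde b-Ct\omega^2-a(t)\omega$$
is a subsolution. The minimum of $w_0$ and the harmonic extension of $b(\cdot,t)$ is a supersolution. Both attain the data, so Perron's method gives $w$.

*Bounds.* The data of $w^\lambda$ and $w$ differ by $O(|\lambda-1|)$. By Lemma 1, $w$ is locally Lipschitz in $t>0$.

Let $H(z,t)=z_{n+1}w(z'/z_{n+1},t)$ on the closed future cone. For $h\in\mathbb R^n$, let $\Lambda_h$ be the exponential of the boost generator $z\mapsto(z_{n+1}h,h\cdot z')$. Then $w_h(\xi,t)=H(\Lambda_h(\xi,1),t)$ is a weak solution. Since $\omega_h=\omega$, its data depend smoothly on $h$, uniformly on the parabolic boundary. Both parts of Lemma 1 together give
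$$\tfrac12(w_h+w_{-h})\le w+C|h|^2.$$

If $\phi$ touches $w$ from below at $(\xi,t)$, the same inequality holds for $\phi$ at that point, for small $h$. The point of $B$ corresponding to $\Lambda_h(\xi,1)$ is $\xi+(I-\xi\otimes\xi)h+O(|h|^2)$. Also, $D\phi$ at contact points is locally bounded, because $w$ is convex. It follows that on a given compact interior cylinder there is $C_1$ such that $J\phi\le C_1(1,I)$ at all contact points from below. Enlarge $C_1$ so that $\Psi(C_1I)\le C_1$.

*Smoothness.* By (4), the set $\mathcal E=\{0<R\le C_1I:\Psi(R)\le C_1\}$ is compact. Let $\hat\Psi$ be the supremum of the tangent planes of $\Psi$ at points of $\mathcal E$. Then $-\hat\Psi$ is concave and uniformly elliptic on all symmetric matrices. Moreover $\hat\Psi\le\Psi$ on $R>0$, with equality on $\mathcal E$.

We claim that $w$ is a viscosity solution of $-w_t=\omega\hat\Psi(R[w])$ in the cylinder. It is a subsolution because $\hat\Psi\le\Psi$. Let $(p,R)=J\phi$ at a contact point from below.

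- If $R\in\mathcal E$, then $p\le\Psi(R)=\hat\Psi(R)$.
- Otherwise, the segment from $R$ to $C_1I$ contains some $R'\in\mathcal E$ with $\Psi(R')=C_1$. Then $\hat\Psi(R)\ge\hat\Psi(R')=C_1\ge p$.

This proves the claim. Viscosity solutions of concave uniformly parabolic equations with smooth coefficients are locally $C^{2+\delta,1+\delta/2}$ [W]. So (5) holds classically with $R[w]>0$, and Schauder theory gives smoothness. ∎

The *transform* of a weak solution is
$$u(x,t)=\max_{\xi\in\bar B}\,(x\cdot\xi-w(\xi,t)).$$
It is convex and 1-Lipschitz in $x$, and nondecreasing in $t$. By uniform continuity of $w$, it has trace $-b$. The transform of $w^\lambda$ is $u^\lambda(x,t)=\lambda^{-1}u(\lambda x,\lambda^{1+\alpha}t)$.

Suppose $w$ is regular, $t>0$, and $u(\cdot,t)$ has a subgradient $\xi\in B$ at $x$. Then $x=Dw(\xi,t)$. Near $(x,t)$, the function $u$ is therefore smooth and satisfies (1), with $D^2u>0$ and $u_t=-w_t$.

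We call a convex 1-Lipschitz function *spacelike* if none of its subgradients is a unit vector.

**Lemma 3.** *Let $u$ be the transform of a weak solution, and let $\bar u$ be any solution of (1). Let $z$ be $\bar u-u$ or $u-\bar u$. If $z\le0$ at $t=0$ and $\limsup_{|x|\to\infty}\sup_{t\le T}z\le0$, then $z\le0$ for $t\le T$.*

*Proof.* Suppose not. Replace $u$ by the transform of a uniformly close regular solution. For small $\varepsilon$, the function $z-\varepsilon t$ then attains its maximum at a point with $t>0$. For either sign, convexity shows that $D\bar u\in B$ is a subgradient of $u$ there. So $u$ is a smooth solution near that point. This contradicts the ellipticity of $\sigma_k$ on $\Gamma_k$. ∎

## 3. Speed estimates

At a regular solution, the linearization of (5) is
$$\mathcal M=\partial_t-\omega\,c^{ij}R[\,\cdot\,]_{ij},\qquad c^{ij}=\alpha f^{-\alpha-1}f^{ij}.$$
We have $\mathcal Mw_t=0$ and $\mathcal Mw=(1+\alpha)w_t$.

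**Lemma 4.**

(a) *Let $L\ge1$ be a nondecreasing function. Suppose that $|w_0|\le L(t)$, $|b(\cdot,t)|\le L(t)$ and $t|b_t|\le L(t)$ for $t>0$. Then the standard approximations satisfy $t|w^j_t|\le C(L(2t)+a(t))$, with $C=C(\alpha)$.*

(b) *If $w$ is regular and $b$ is independent of $t$, then $-w_t\le a'(t)\,\omega$.*

(c) *Let $w$ be regular with transform $u$, and let $V(x,t)=\max_{|\theta|=1}(x\cdot\theta-b(\theta,t))$. Wherever the right side is positive,*
$$(1+\alpha)\,t\,u_t(x,t)\ge u(x,t)-\max\{u(x,0),V(x,t)\}.$$

(d) *Let $u_0$ be an initial datum, $x_0\in\mathbb R^n$ and $t_0>0$. There is $\delta>0$ such that $u(x_0,t_0)\ge u_0(x_0)+\delta$ for the transform of every weak solution with $w_0\le u_0^*$.*

*Proof.* (a) Apply Lemma 1 to $(w^j)^\lambda$ and $w^j$, and let $\lambda\to1$. This gives $|(1+\alpha)tw^j_t-w^j|\le CL(2t)$. Comparison with $\text{const}-a\omega$ gives $|w^j|\le CL(2t)+a(t)$.

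(b) Choose $t_\varepsilon$ with $a(t_\varepsilon)=\varepsilon$. Comparison with the subsolution $\hat w_0-a(t+t_\varepsilon)\omega$ gives $w(\cdot,s)\ge w_0-Cs\omega$. Comparing the subsolution $w-Cs\omega$ with $w(\cdot,\cdot+s)$ then shows that $q:=-w_t\le C\omega$.

The function $y=a'$ satisfies $y'=-\alpha f(I)y^{2+1/\alpha}$, and $y\to\infty$ as $t\to0$. If $q-y\omega$ is positive somewhere in $B\times(0,T]$, it therefore has a positive maximum in that set. At the maximum, $R[q]\le-yI$. Concavity and homogeneity give $\sum f^{ii}\ge f(I)$. Hence
$$y'\le q_t/\omega\le-y\sum c^{ii}\le-\alpha f(I)\,y\,(q/\omega)^{1+1/\alpha}<y',$$
a contradiction.

(c) Fix $(x,t)$ and a number $c$ with $\max\{u(x,0),V(x,t)\}<c<u(x,t)$. The function $\hat w(\xi,s)=w(\xi,s)-x\cdot\xi+c$ is positive on the parabolic boundary of $B\times(0,t]$, since $b$ is nonincreasing.

Put $Z=\hat w-(1+\alpha)s\hat w_s$. Then $\mathcal MZ=0$, and $Z\ge\hat w>0$ near that boundary. So $Z\ge0$. Evaluating at $(Du(x,t),t)$ gives $(1+\alpha)tu_t\ge u-c$.

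(d) Let $\xi_0\in\partial u_0(x_0)$ and $\ell(\xi)=x_0\cdot\xi-u_0(x_0)$. The function $u_0$ exceeds its supporting plane by at least $c\min\{|x-x_0|^2,|x-x_0|\}$. So $u_0^*\le\ell+C|\xi-\xi_0|^2$ on some ball $B_r(\xi_0)\Subset B$.

For small $\varepsilon\le Cr^2/t_0$, the function $\ell+2C|\xi-\xi_0|^2-\varepsilon t$ is a supersolution on $B_r(\xi_0)\times(0,t_0)$. It dominates $w$ on the parabolic boundary. Thus $w(\xi_0,t_0)\le\ell(\xi_0)-\varepsilon t_0$, and we take $\delta=\varepsilon t_0$. ∎

## 4. Interior regularity

Write $P=\log\sigma_k$. Subscripts on $P$ denote derivatives in $\kappa$.

**Lemma 5.** *Let $k\ge2$. There is $\varepsilon_0(n,k)>0$ with the following property. If $\kappa_1\ge\dots\ge\kappa_n>0$ and $\kappa_k\le\varepsilon_0\kappa_1$, then for all $\zeta\in\mathbb R^n$,*
$$-\sum P_{pq}\zeta_p\zeta_q+\Big(\sum P_p\zeta_p\Big)^2+\frac2{\kappa_1}\sum_{p>1}P_p\zeta_p^2\ \ge\ \Big(1+\frac1{2k}\Big)\frac{P_1\zeta_1^2}{\kappa_1}.$$

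*Proof.* Write $\sigma_k=D\cdot(\kappa_1+q)$, where $D=\sigma_{k-1}(\kappa|1)$, $q=\sigma_k(\kappa|1)/D$, and the bar indicates omitted variables. Let primes denote derivatives in the direction $\zeta$. Then $P_1=1/(\kappa_1+q)$. Put $Y=P_1(\zeta_1+q')$, so that $(\log D)'=P'-Y$.

The functions $D^{1/(k-1)}$ and $q$ are concave. Therefore
$$-P''+(P')^2\ge\frac{(P'-Y)^2}{k-1}+Y^2+(P')^2\ge\Big(1+\frac1k\Big)Y^2.$$

Let $i>1$. Each monomial of $\sigma_{k-1}(\kappa|1i)$ has a factor at most $\kappa_k$. So $\sigma_{k-1}(\kappa|1i)\le n\kappa_kD_i$, and similarly $q\le n\kappa_k$. Since $q_i\ge0$, we have $P_i\ge D_i/D$. Thus
$$0\le q_i\le\sigma_{k-1}(\kappa|1i)/D\le\min\{1,\ n\kappa_kP_i\}.$$
It follows that
$$(P_1q')^2\le\frac{n^2\varepsilon_0}{\kappa_1}\sum_{i>1}P_i\zeta_i^2,\qquad\frac{P_1\zeta_1^2}{\kappa_1}\le(1+n\varepsilon_0)(Y-P_1q')^2.$$
For small $\varepsilon_0$, Young's inequality finishes the proof. ∎

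**Proposition 6.** *Let $u^j$ be the transforms of regular solutions $w^j$. Suppose that $u^j\to u$ locally uniformly on $\mathbb R^n\times[0,\infty)$, and that:*

(i) *$|w^j_t|\le M(t)$ for a locally bounded function $M$ on $(0,\infty)$;*

(ii) *for $t>0$, $u(\cdot,t)$ is spacelike and $u(\cdot,t)>u(\cdot,0)$;*

(iii) *$u(x,0)-\xi_0\cdot x\to\infty$ as $|x|\to\infty$, for some $\xi_0$.*

*Then $u^j\to u$ in $C^\infty_{loc}(\mathbb R^n\times(0,\infty))$, and $u$ is a strictly convex solution.*

*Proof.* **Step 1: gradient and speed.** Fix a compact subset of $\mathbb R^n\times(0,\infty)$. On it, for large $j$, we have $|Du^j|\le1-c$ and $u^j-V^j\ge c$ for some $c>0$. Indeed, if either bound failed along a subsequence, a limit of affine minorants would give $u$ a unit subgradient.

So $u^j$ is a smooth strictly convex solution there. By (i), (ii) and Lemma 4(c), $C^{-1}\le\Phi\le C$.

**Step 2: evolution equations.** Use the normal parametrization. Let $\mathcal L=\partial_t-\Phi^{ij}\nabla_i\nabla_j$ and $S=\sum\Phi^{ii}\kappa_i^2$. In a frame diagonalizing the second fundamental form $h$, the standard equations (see [WX3, §3]) are
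$$\mathcal LX=(1-\alpha)\Phi\nu,\qquad\mathcal L\Phi=-S\Phi,$$
$$\mathcal Lh^1_1=(\alpha-1)\Phi\kappa_1^2-S\kappa_1+\Phi^{pq,rs}h_{pq1}h_{rs1}.$$

Suppose a smooth function $\phi$ touches the largest principal curvature $\kappa_1$ from above, for times up to the contact time. Put $E=\{p:\kappa_p=\kappa_1\}$. By [BCD, Lemma 5], at the contact point,
$$h_{pqi}=\phi_i\delta_{pq}\quad(p,q\in E),\qquad\mathcal L\phi\le\mathcal Lh_1^1-2\sum_i\sum_{p\notin E}\frac{\Phi^{ii}h_{1pi}^2}{\kappa_1-\kappa_p}.\tag{6}$$
If instead $\kappa_1$ denotes the smallest curvature and $\phi$ touches from below, (6) holds with the inequality reversed.

**Step 3: curvature bound.** For $k=1$ this follows from Step 1 and convexity. Let $k\ge2$, and fix $0<t_1<t_2$ and a large constant $K$. Put $\eta=K+\xi_0\cdot x-u^j$.

By (iii) and convexity, $\{\eta\ge0\}$ lies over a fixed ball for large $j$. So Step 1 applies on this set for $t_1\le t\le t_2$. Since $\eta$ is an affine function of $X$, we have $|\mathcal L\eta|\le C$. Consider a maximum point of
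$$Z=\log\kappa_1+m\log\eta+m\log(t-t_1)+\tfrac N2\Phi^2,$$
where $N,m\ge1$ are chosen below. Since $\kappa_k^k\le\sigma_k\le C$, we may assume that $\kappa_k\le\varepsilon_0\kappa_1$ there.

Apply (6) to $\phi=\kappa_1e^{\max Z-Z}$, which is smooth. Put $\gamma=\alpha/k$, $y_i=h_{11i}/\kappa_1$ and $\zeta_i=h_{ii1}$. Note that $\Phi^{ii}=\gamma\Phi P_i$. We obtain
$$y_i+m\eta_i/\eta+N\Phi\nabla_i\Phi=0\tag{7}$$
and
$$0\le\alpha\Phi\kappa_1-N\Phi^2S+\gamma\Phi\,\mathcal T+\sum_i\Phi^{ii}\Big(m\frac{\eta_i^2}{\eta^2}-N(\nabla_i\Phi)^2\Big)+\frac{Cm}\eta+\frac m{t-t_1},\tag{8}$$
where
$$\begin{aligned}\mathcal T=\frac1{\kappa_1}\Big[&\sum P_{pq}\zeta_p\zeta_q+\gamma(\nabla_1P)^2+\sum_{p\ne q}\frac{P_p-P_q}{\kappa_p-\kappa_q}h_{pq1}^2\\&-2\sum_i\sum_{p\notin E}\frac{P_ih_{1pi}^2}{\kappa_1-\kappa_p}\Big]+\sum P_iy_i^2.\end{aligned}$$
The difference quotients stand for $-\sigma_{k-2}(\kappa|pq)/\sigma_k\le0$.

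For $p\in E\setminus\{1\}$, (6) and the Codazzi equations give $y_p=\zeta_p=0$. For $p\notin E$, the pairs $(1,p)$ and $(p,1)$, together with the term $i=1$, contribute
$$-\frac{2P_ph_{11p}^2}{\kappa_1(\kappa_1-\kappa_p)}\le-2P_py_p^2.$$
The term $i=p$ contributes at most $-2P_p\zeta_p^2/\kappa_1^2$. We discard the other nonpositive terms and apply Lemma 5:
$$\mathcal T\le\frac{1+\gamma}{\kappa_1}(\nabla_1P)^2-\frac1{2k}\sum P_iy_i^2.$$

Since $\kappa_1P_1\ge k/n$, we have $S\ge c\kappa_1$ and
$$\gamma\Phi\,\mathcal T\le C\,\Phi^{11}(\nabla_1\Phi)^2-\frac1{2k}\sum\Phi^{ii}y_i^2.$$
By (7),
$$m\eta_i^2/\eta^2\le\tfrac2m\big(y_i^2+N^2\Phi^2(\nabla_i\Phi)^2\big).$$

Choose first $N$ and then $m$ large. All gradient terms in (8) are absorbed, and we are left with
$$\kappa_1\le Cm/\eta+m/(t-t_1).$$
Hence $Z\le C$. The curvatures of $u^j$ are thus locally bounded, uniformly in $j$.

**Step 4: higher derivatives.** Locally, the curvatures now lie in a compact subset of $\Gamma_k$, so (1) is uniformly parabolic. The Krylov–Safonov estimate, applied to the differentiated equation, gives Hölder bounds for $u^j_t$ and $Du^j$.

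On each time slice, $\sigma_k^{1/k}(\kappa[u^j])=(u^j_t/\omega(Du^j))^{1/\alpha}$. This is a concave uniformly elliptic equation with Hölder coefficients, once the operator is extended off a compact set by its tangent planes. We get spatial $C^{2,\delta}$ bounds [CC]. Interpolation gives Hölder bounds in time for $D^2u^j$, and Schauder theory gives all higher bounds. So $u^j\to u$ smoothly, and $u$ is a convex solution.

**Step 5: strict convexity.** Now let $\kappa_1\ge0$ denote the smallest curvature of $u$, and let $\phi$ touch it from below. Define $Q_{pq}=h_{pq1}$ for $p,q\notin E$, and $Q_{pq}=0$ otherwise. By (6) and Codazzi, $|Q-\nabla_1h|\le C|\nabla\phi|$.

The convexity of $\Psi(R)=\Phi(R^{-1})$ gives
$$\Phi^{pq,rs}Q_{pq}Q_{rs}+2\sum_{i,p\notin E}\Phi^{ii}Q_{ip}^2/\kappa_p\ge0.$$
(If $h$ is singular, apply this at $h+\varepsilon I$ and let $\varepsilon\to0$.) The reversed form of (6) now yields
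$$\mathcal L\phi\ge-C(\phi+|\nabla\phi|),$$
with $C$ locally bounded.

Thus $\kappa_1$ is a nonnegative viscosity supersolution of a locally uniformly parabolic equation. By the strong maximum principle, if it vanishes at a point, it vanishes on that whole time slice. By Sard's theorem, $Du(\mathbb R^n,t)$ would then have measure zero. But by (iii) and convexity, this set contains a neighborhood of $\xi_0$. ∎

**Remark 7.** By a diagonal argument, the conclusion also holds if each $u^j$ is itself a limit as in Proposition 6, with one function $M$ for all $j$.

## 5. Proof of Theorem A

**Existence.** For any convex 1-Lipschitz $u_0$ and $r>0$, put
$$w_0^{[r]}(\xi)=\max_{|y|\le r}\,(y\cdot\xi-u_0(y)).$$
Let $w^{[r]}$ be the weak solution with this initial value and time-independent boundary values. Let $u^{[r]}$ be its transform. By Lemma 1,
$$w_0^{[r]}-a\omega\le w^{[r]}\le w_0^{[r]}\le u_0^*,\tag{9}$$
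and $u^{[r]}$ is nonincreasing in $r$. By Lemma 4(b),
$$0\le u^{[r]}(x,t)-u^{[r]}(x,s)\le a(t)-a(s)\qquad(s<t).$$

So $u^{[r]}$ converges locally uniformly as $r\to\infty$. Call the limit $u=\mathsf Su_0$. The map $\mathsf S$ preserves order, and it commutes with scaling and with adding constants. By (9), for all $x,y$,
$$u_0(y)\le u(y,t)\le u_0(x)+\sqrt{a(t)^2+|y-x|^2}.\tag{10}$$
In particular $u(\cdot,0)=u_0$. If $\xi$ is a subgradient of $u(\cdot,t)$ at $x$, insert the supporting plane into (10) and minimize over $y$. This gives
$$u(x,t)-u_0(x)\le a(t)\,\omega(\xi).\tag{11}$$

Now let $u_0$ be an initial datum. By Lemma 4(d), $u>u_0$ for $t>0$. So $u(\cdot,t)$ is spacelike by (11). Condition (iii) of Proposition 6 holds for any $\xi_0\in\partial u_0(0)$.

Choose regular solutions with time-independent boundary values within $1/j$ of $w^{[j]}$. Lemma 4(b) gives (i) with $M=a'$, and it also gives $\Phi\le a'$. Proposition 6 proves part 1.

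**Convergence.** We may assume $u_0(0)=0$. By convexity, $u_0(\lambda x)/\lambda$ increases as $\lambda\to\infty$ to a 1-homogeneous function $u_\infty\le|x|$. Hence $u^\lambda$ increases to a function $\hat u$, with
$$u_\infty\le\hat u\le u_\infty+a.$$
The convergence is locally uniform by equicontinuity. Therefore
$$\tilde u(\cdot,t)=u^{A(t)}\big(\cdot,\ t/A(t)^{1+\alpha}\big)\longrightarrow\hat u\big(\cdot,\tfrac1{1+\alpha}\big).\tag{12}$$
If this limit is the hyperboloid, then $u_\infty=|x|$, which means $u_0/|x|\to1$.

Conversely, suppose $u_0/|x|\to1$. Then $u_0^*$ is finite on $B$. By (9), $w=\lim w^{[r]}$ is a viscosity solution in $B\times(0,\infty)$, with $u_0^*-a\omega\le w\le u_0^*$.

By convexity in $\xi$ and equicontinuity in $t$, a subsequence of $w^\lambda$ converges locally uniformly to a viscosity solution $\hat w$, with $-a\omega\le\hat w\le0$. So $\hat w$ attains zero data continuously, and $\hat w=-a\omega$ by Lemma 1. Thus
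$$\hat u\ge\sup_{\xi\in B}\,(x\cdot\xi+a\omega)=\sqrt{a^2+|x|^2}.$$
The reverse inequality follows from (10). The bound $M=a'$ is invariant under scaling, so Remark 7 makes the convergence in (12) smooth.

**Minimality.** Suppose $u_0/|x|\to1$, and let $\bar u$ be any solution with initial value $u_0$. Then $\bar u\ge u_0$. By convexity and (10), $|Du|\to1$ as $|x|\to\infty$, uniformly for bounded $t$. So (11) gives $u-\bar u\le o(1)$ at infinity. The classical maximum principle gives $u\le\bar u$.

**Uniqueness for $\alpha<1$.** Choose an integer $m$ with $\alpha(1+2/m)\le1$, and put
$$\Theta(s)=s+\frac{(1-s)^{m+1}}{m+1},\qquad0\le s\le1.$$
The function $\Theta(|x|)$ is convex and $C^2$, and $\Theta(1)=\Theta'(1)=1$. On its graph, $\omega^2=1-\Theta'^2\ge(1-s)^m$. Its curvatures $\Theta''/\omega^3$ and $\Theta'/(s\omega)$ are therefore at most $m\omega^{-1-2/m}$. So the right side of (1) is less than a constant $C$ on this graph.

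Fix $y$ and $L>0$. On $\{|x-y|\le L\}\times[0,T]$ consider
$$\bar u(x,t)-u_0(y)-L\,\Theta(|x-y|/L)-CL^{-\alpha}t.$$
This function is nonpositive at $t=0$. By ellipticity it has no interior maximum with $t>0$. It has no lateral maximum with $t>0$ either, because its outward derivative is negative there. Hence it is nonpositive. Taking $L=|x-y|$ gives
$$\bar u(x,t)\le u_0(y)+|x-y|+Ct\,|x-y|^{-\alpha}.$$

On the other hand,
$$u^{[r]}(x,t)\ge u^{[r]}(x,0)=\min_{|y|\le r}\,(u_0(y)+|x-y|).$$
So $\bar u-u^{[r]}\le o(1)$ at infinity, and Lemma 3 gives $\bar u\le u^{[r]}$. Letting $r\to\infty$ gives $\bar u\le u$. ∎

## 6. Proof of Theorem B

The main point is to exclude light rays from the graph.

**Lemma 8.** *Let $\alpha\ge1$. Let $w\in C(\bar B)$ be a uniform limit of functions $w^j$ that are smooth in $B$, with $D^2w^j>0$ and $f(R[w^j])\ge c\,\omega^{1/\alpha}$ for a fixed $c>0$. If $w|_{\partial B}\in\mathcal X$, then the Legendre transform of $w$ is spacelike.*

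*Proof.* Suppose that a unit vector, say $e_1$, is a subgradient of the transform. Then $w$ has a supporting affine function at $e_1$. So the convex function $g(d)=w((1-d)e_1)$ has a finite right derivative at $0$.

If $k=1$, then (4) gives $\omega^3w^j_{11}\ge c\,\omega^{1/\alpha}\ge c\,\omega$ on the axis. Hence $g''\ge c/(2d)$ as distributions, which is a contradiction.

Let $k\ge2$ and $w|_{\partial B}\in C^{1,\beta}$, with $\beta\le1$ as in the definition of $\mathcal X$. Write $\xi=(1-d,\xi')$. After subtracting an affine function, we have
$$0\le g(d)=o(d),\qquad w(\theta)\le C|\theta'|^{1+\beta}\quad\text{for }\theta\in\partial B\text{ near }e_1.$$
For small $\delta>0$ put $\varepsilon=\delta+g(3\delta)/\delta$, so that $\varepsilon\to0$ as $\delta\to0$. For $0<\eta\le\sqrt\delta/4$, put
$$q=4(d-\delta)^2/\delta^2+|\xi'|^2/\eta^2,\qquad\Omega=\{q\le1\}.$$

Each $\xi\in\Omega$ is the midpoint of a point $\theta\in\partial B$ near $e_1$ with $\theta'=2\xi'$ and a point of the axis with $0<d\le3\delta$. By convexity,
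$$w\le H:=\varepsilon\delta+C\eta^{1+\beta}\quad\text{on }\Omega.$$
Also $w\ge0$ at the center of $\Omega$. So for large $j$, the function $w^j-2Hq$ has an interior maximum in $\Omega$. There $D^2w^j\le2HD^2q$.

The eigenvalues of $R[w^j]$ are those of $\omega D^2w^j$ relative to the form $I+\xi\otimes\xi/\omega^2$. On $\Omega$ we have $\omega^2\asymp\delta$, and this form is comparable to $\operatorname{diag}(\delta^{-1},1,\dots,1)$. At the maximum point, therefore, $r_1\le CH\delta^{-1/2}$, and $r_i\le CH\delta^{1/2}\eta^{-2}$ for all $i$. By (4),
$$\delta^{k/(2\alpha)}\le C\,H^k\,\delta^{(k-2)/2}\,\eta^{-2(k-1)}.\tag{13}$$

If $(k-2)\alpha\ge k$, then $\beta>1/\alpha$. Take $\eta=\sqrt\delta/4$. The right side of (13) is at most $C\delta^{k\beta/2}$, which is a contradiction as $\delta\to0$.

If $(k-2)\alpha<k$, then $\beta=\beta_*$, and
$$e:=k-\frac{2(k-1)}{1+\beta}=\frac k{2\alpha}-\frac{k-2}2>0.$$
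Take $\eta=(\varepsilon\delta)^{1/(1+\beta)}$, which is at most $\sqrt{\varepsilon\delta}$. Then $H\le C\varepsilon\delta$, and (13) becomes $1\le C\varepsilon^e$. This is again a contradiction. ∎

By (5), the lower bound on $f$ in Lemma 8 follows from an upper bound on $|w^j_t|$. Lemma 4(a) supplies such a bound.

**Part 1.** Let $\psi\ge0$ be continuous. The data $(0,-A_0\psi)$ are invariant under scaling. By uniqueness, their weak solution has the form $A_0(t)W_\psi(\xi)$. Let $U_\psi$ be the Legendre transform of $W_\psi$. The transform of $A_0W_\psi$ is $A_0U_\psi(x/A_0)$.

If $U$ is any self-expander with trace $\psi$, then $A_0U(x/A_0)$ is a solution with initial value $|x|$ and trace $A_0\psi$. Lemma 3 gives
$$U=U_\psi.\tag{14}$$

Now let $\psi\in\mathcal X$. By Lemmas 4(a) and 8, $U_\psi$ is spacelike. We have $U_\psi\ge|x|$. This inequality is strict, since equality at a point would give a unit subgradient. Proposition 6 shows that $A_0U_\psi(x/A_0)$ is a strictly convex solution. Hence $U_\psi$ is a strictly convex self-expander.

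**Part 2.** Put $w_0=u_0^*$. For $|\theta|=1$ and every $x$,
$$x\cdot\theta-u_0(x)\le x\cdot\theta+|r\theta-x|-u_0(r\theta)\longrightarrow-\varphi(\theta,0)\qquad(r\to\infty).$$
The left side tends to the same value along $x=r\theta$. Hence $w_0=-\varphi(\cdot,0)$ on $\partial B$.

The function $w_0$ is lower semicontinuous. By Jensen's inequality, it lies below the harmonic extension of its boundary values. Therefore $w_0\in C(\bar B)$.

Let $w$ be the weak solution with data $(w_0,-\varphi)$, and let $u$ be its transform. Apply Proposition 6 to the standard approximations. Condition (i) follows from Lemma 4(a). Condition (ii) follows from Lemmas 8 and 4(d). Condition (iii) holds as in Section 5. So $u$ is a strictly convex solution with initial value $u_0$ and trace $\varphi$. It is unique by Lemma 3.

**Part 3.** The function $A(t)W_\psi$ is a time translate of $A_0W_\psi$, so it is a weak solution. Compare it with $w$ by Lemma 1. Since the Legendre transform preserves uniform distances, this gives (3).

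If $\varphi/A\to\psi$, the right side of (3) tends to zero, and $u^\lambda\to A_0U_\psi(\cdot/A_0)$ locally uniformly. If also $\partial_t\varphi\le CA'$, then Lemma 4(a) gives $|w^j_t|\le CA(t)/t$. The rescalings $(w^j)^\lambda$ satisfy the same bound for $\lambda\ge1$. Remark 7 and the identity in (12) give smooth convergence. ∎

## 7. Proof of Theorem C

We construct $W\in C(\bar B)$ with the following properties, for some $c_0,C_1>0$:

- (W1) $0\le W\le C_1(1-\xi_1)^{(1+\beta)/2}$.
- (W2) In $B$, off the $\xi_1$-axis, $W$ is smooth, $R[W]>0$ and $f(R[W])\ge c_0\,\omega^{1/\alpha}$.
- (W3) No smooth function touches $W$ from above at a point of the axis in $B$.

**These properties imply the theorem.** Put
$$M=2C_1+c_0^{-\alpha},\qquad\psi(\theta)=M-C_1(1-\theta_1)^{(1+\beta)/2}.$$
Since $1-\theta_1=|\theta-e_1|^2/2$, the function $\psi$ is of class $C^{1,\beta}$. It is positive, and smooth away from $e_1$.

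We have $M-W\ge c_0^{-\alpha}$, so $A_0(t)(W-M)$ is a subsolution by (W2) and (W3). By (W1), it lies below the data $(0,-A_0\psi)$. Thus
$$W_\psi\ge W-M\ge-M=W_\psi(e_1).$$
It follows that $U_\psi(re_1)=M+r$ for all $r\ge0$. So $U_\psi$ is not spacelike. By (14), no self-expander has trace $\psi$.

**Construction of $W$.** Use Fermi coordinates about the axis:
$$\xi_1=\tanh\tau,\qquad|\xi'|=\frac T{\cosh\tau},\qquad T=\tanh\rho,\qquad\chi=\cosh\rho.$$
The hyperbolic metric is $d\rho^2+\chi^2d\tau^2+\sinh^2\!\rho\;g_{S^{n-2}}$, and $\omega=1/(\chi\cosh\tau)$.

For $v=\chi\,m(T)F(\tau)$, the nonzero entries of $\nabla^2v-vg$ in the associated orthonormal frame are
$$R_{\rho\rho}=\frac{m''F}{\chi^3},\quad R_{\rho\tau}=\frac{m'F'}{\chi^2},\quad R_{\tau\tau}=\frac{mF''+(Tm'-m)F}\chi,\quad R_{\rm ang}=\frac{m'F}{T\chi}.\tag{15}$$
The last entry occurs $n-2$ times.

Take $p\in(1+\beta,2)$ and $\varepsilon>0$, to be fixed below. Let $W=W_1+W_2+W_3$, where
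$$W_1=T^p\,\frac{e^{-\beta\tau}}{\cosh\tau},\qquad W_2=\big(1-\sqrt{1-T^2}\big)\frac{e^{-\beta\tau}}{\cosh\tau},\qquad W_3=G(\xi_1).$$
Here $G''(s)=(1-s)^{\varepsilon-1}(1+s)^{-3/2}$ and $G(1)=G'(1)=0$.

The function $G$ is continuous on $[-1,1]$, with $0\le G\le C(1-s)$. Also
$$e^{-\beta\tau}/\cosh\tau=(1-\xi_1)^{(1+\beta)/2}(1+\xi_1)^{(1-\beta)/2}.$$
This gives continuity and (W1). Property (W3) holds because $p<2$.

To prove (W2), apply (15) to each term.

- For $e^{\beta\tau}R[W_1]$, the diagonal entries are
$$R_{\rho\rho}=p(p-1)T^{p-2}/\chi^3,\qquad R_{\tau\tau}=(p-1+\beta^2)T^p/\chi,\qquad R_{\rm ang}=pT^{p-2}/\chi.$$
The $(\rho,\tau)$ block has determinant $p((p-1)^2-\beta^2)T^{2p-2}/\chi^4>0$. So the matrix dominates a fixed positive multiple of its diagonal.
- For $e^{\beta\tau}R[W_2]$, the entries are
$$R_{\rho\rho}=R_{\rm ang}=1,\qquad R_{\rho\tau}=-\beta T/\chi,\qquad R_{\tau\tau}=(1-1/\chi)(1+\beta^2/\chi).$$
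The block determinant is at least $(1-1/\chi)(1-\beta^2)$. So the matrix is positive, and uniformly so for $\rho\ge1$.
- For $R[W_3]$, the only nonzero entry is $R_{\tau\tau}=(1-\xi_1)^{1/2+\varepsilon}/\chi$.

Note that $e^{-\tau}\ge\omega/2$ and $1-\xi_1\ge\omega^2/2$. For $\rho\ge1$ we get $f(R[W])\ge c\,\omega^\beta\ge c\,\omega^{1/\alpha}$, since $\beta<1/\alpha$.

For $0<\rho\le1$ we get $R[W]\ge c\operatorname{diag}(s_1,s_2,\dots,s_2)$, where
$$s_1=\omega^\beta\rho^p+\omega^{1+2\varepsilon},\qquad s_2=\omega^\beta\rho^{p-2}\ge s_1/2.$$
By (4), $f^k\ge c\,s_1s_2^{k-1}$. Put $\vartheta=(k-1)(2-p)/p$.

If $\vartheta\ge1$, then
$$s_1s_2^{k-1}\ge\omega^{k\beta}\rho^{p(1-\vartheta)}\ge\omega^{k/\alpha}.$$

If $\vartheta<1$, use $s_1\ge(\omega^\beta\rho^p)^\vartheta\,\omega^{(1+2\varepsilon)(1-\vartheta)}$. This gives $s_1s_2^{k-1}\ge\omega^e$, where
$$e=\beta(k-1+\vartheta)+(1+2\varepsilon)(1-\vartheta).$$
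As $p\downarrow1+\beta$ and $\varepsilon\downarrow0$,
$$e\longrightarrow3k-2-\frac{4(k-1)}{1+\beta}.$$
This limit is less than $k/\alpha$ precisely when $\beta<\frac{(k-2)\alpha+k}{(3k-2)\alpha-k}$, which holds because $\beta<\beta_*$. Fix $p$ and $\varepsilon$ so that $e\le k/\alpha$. Then (W2) holds in all cases. ∎

## References

[ACFM] B. Andrews, X. Chen, H. Fang, J. McCoy, *Expansion of co-compact convex spacelike hypersurfaces in Minkowski space by their curvature*, Indiana Univ. Math. J. 64 (2015).

[BC] P. Bénilan, M. Crandall, *Regularizing effects of homogeneous evolution equations*, in Contributions to Analysis and Geometry, Johns Hopkins Univ. Press, 1981.

[BCD] S. Brendle, K. Choi, P. Daskalopoulos, *Asymptotic behavior of flows by powers of the Gaussian curvature*, Acta Math. 219 (2017).

[BF] F. Bonsante, F. Fillastre, *The equivariant Minkowski problem in Minkowski space*, Ann. Inst. Fourier 67 (2017).

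[BG] B. Bian, P. Guan, *A microscopic convexity principle for nonlinear partial differential equations*, Invent. Math. 177 (2009).

[BIS] P. Bryan, M. Ivaki, J. Scheuer, *Constant rank theorems for curvature problems via a viscosity approach*, Calc. Var. PDE 62 (2023).

[BT] E. Bedford, B. A. Taylor, *The Dirichlet problem for a complex Monge–Ampère equation*, Invent. Math. 37 (1976).

[CC] L. Caffarelli, X. Cabré, *Fully Nonlinear Elliptic Equations*, AMS, 1995.

[CIL] M. Crandall, H. Ishii, P.-L. Lions, *User's guide to viscosity solutions of second order partial differential equations*, Bull. AMS 27 (1992).

[E] K. Ecker, *Interior estimates and longtime solutions for mean curvature flow of noncompact spacelike hypersurfaces in Minkowski space*, J. Differential Geom. 46 (1997).

[GRW] P. Guan, C. Ren, Z. Wang, *Global $C^2$-estimates for convex solutions of curvature equations*, Comm. Pure Appl. Math. 68 (2015).

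[HL] F. R. Harvey, H. B. Lawson, *Dirichlet duality and the nonlinear Dirichlet problem*, Comm. Pure Appl. Math. 62 (2009).

[LL] B. Lambert, J. Lotay, *Spacelike mean curvature flow*, arXiv:1808.01994.

[Lu] S. Lu, *Curvature estimates for semi-convex solutions of Hessian equations in hyperbolic space*, arXiv:2302.12409.

[LWY] D. Li, Z. Wang, S. Yin, *Inverse Hessian curvature flow in Minkowski space II: The Dirichlet problem at infinity*, arXiv:2608.20037.

[QWW] C. Qu, Z. Wang, W. Wo, *Translating solutions and the entire Hessian curvature flow in Minkowski space*, arXiv:2409.07301.

[W] L. Wang, *On the regularity theory of fully nonlinear parabolic equations I, II*, Comm. Pure Appl. Math. 45 (1992).

[WX1] Z. Wang, L. Xiao, *Entire convex curvature flow in Minkowski space*, arXiv:2205.06849.

[WX2] Z. Wang, L. Xiao, *Entire self-expanders for power of $\sigma_k$ curvature flow in Minkowski space*, arXiv:2205.06853.

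[WX3] Z. Wang, L. Xiao, *Entire $\sigma_k$ curvature flow in Minkowski space*, arXiv:2207.04552.

[Z] R. Zhang, *$C^2$ estimates for $k$-Hessian equations and a rigidity theorem*, arXiv:2408.10781.
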